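\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\mecs}{\mathit{mecs}}
\newcommand{\Term}{\mathit{Term}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Debt}{\mathsf{Debt}}
\newcommand{\Noise}{\mathsf{Noise}}

\title{Exact Orders of Growth for VASS Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

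\begin{document}
\maketitle

\begin{abstract}
We study the termination, counter, and transition complexity of arbitrary
Markov decision processes over vector addition systems with states. For every
sequence of visited maximal end components, we show that the worst-case
complexity either has order $n^k$ in probability, up to constant factors, for
an integer $k$, or is at least $2^{\Omega(n)}$. The case that applies and the
degree $k$ are computable in polynomial time. Up to a trivial exception, this
proves the conjecture of Ajdar\'ow and Ku\v{c}era on the existence of tight
estimates. In arbitrary dimension, the degrees were previously known only for
strongly connected systems, with a slack of $n^{\pm\varepsilon}$, and the best
lower bound in the non-polynomial case was $2^{n^{1/2-\varepsilon}}$.
\end{abstract}

\section{Introduction}

A vector addition system with states (VASS) is a finite automaton whose
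transitions add integer vectors to $d$ counters. When a VASS abstracts a
program, the counters start at the input size $n$, and one asks how long the
system can run, and how large the counters can get, before some counter turns
negative. Without probabilistic choice, the polynomial range is well
understood. Leroux~\cite{Leroux} proved that the complexity is polynomial or
at least $2^{\Omega(n)}$. Zuleger~\cite{Zuleger} computed the exact degree for
strongly connected VASS, and Ajdar\'ow and Ku\v{c}era~\cite{AK21} did so for
every path through the strongly connected components of a general VASS.

Probabilistic programs lead to VASS Markov decision processes (VASS MDPs),
where maximal end components (MECs) replace strongly connected components.
Br\'azdil et al.~\cite{BCKNV} decided linearity of the expected termination
time when the MECs form a DAG. Ajdar\'ow and Ku\v{c}era~\cite{AK23} replaced
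expectations by estimates that hold with probability tending to one, given the
\emph{type} of the computation, i.e., its sequence of MECs. For DAG-like
systems, their main theorem says that either $n$ is a tight estimate or $n^2$
is a lower estimate. They conjectured that this dichotomy holds for all VASS
MDPs, and that a tight estimate exists whenever a polynomial upper estimate
does. They also classified the one-dimensional case.

The strongest later results are due to Ajdar\'ow. For \emph{strongly
connected} VASS MDPs, it is shown in~\cite{A25} that the complexity either lies
between $n^{k-\varepsilon}$ and $n^{k+\varepsilon}$ or is at least
$2^{n^{1/2-\varepsilon}}$. Here $k\le 2^d3^{|T|}$ is computable in polynomial
time and $T$ is the set of transitions. The extension to general systems is
left there as a hypothesis. For \emph{general} VASS MDPs, it is shown
in~\cite{A26} that the complexity is either below every superpolynomial
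function or at least $2^{n^{1/2-\varepsilon}}$. This theorem does not determine
the degrees.

\medskip\noindent\textbf{Our Contribution:}
We assign a degree to every type of every VASS MDP and compute it in polynomial
time (Theorem~\ref{thm-main}). This improves the above results in four ways.
\begin{itemize}
\item The exact degree is obtained without any assumption on the MECs. Both
conjectures of~\cite{AK23} follow, except for the trivial case of a transition
that belongs to no visited MEC.
\item For a finite degree $k$, the upper and lower bounds match up to
\emph{constant factors}, which depend on the admitted error probability.
\item For an infinite degree, the lower bound is $2^{\Omega(n)}$. This is
optimal, because doubling a counter $n$ times takes $2^{\Theta(n)}$ steps.
\item A finite degree is at most $4^{dm}$ for a type of length $m$, whatever
the number of transitions.
\end{itemize}
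The last three items are new already for strongly connected systems. As a
consequence, the maximal probability of running for $n^{\gamma}$ steps
converges to a computable rational number for every non-integer $\gamma>0$
(Corollary~\ref{cor-limit}).

Several ingredients come from earlier work. The layers of transitions, the
splitting of a counter according to the components of an earlier layer, the
nested iteration of cycles, and the skipping of idle layers are
from~\cite{Zuleger}. Flow constraints for VASS MDPs appear in~\cite{AK23}.
Separating the mean behaviour from a martingale part is an idea
of~\cite{A25,A26}. Geometrically growing rounds are used
in~\cite{Leroux,Zuleger}, and vectors of degrees are passed between components
in~\cite{AK21}. The main new tool is a feedback strategy that corrects random
fluctuations on demand, at all scales at once (Lemma~\ref{lem-schedule}). Our
proofs do not rely on the theorems of these papers.

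\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm. For random variables $X_N$, the
notation $X_N=O_P(f(N))$ means that for every $\varepsilon>0$ there is $K$ with
$\prob[X_N>Kf(N)]\le\varepsilon$ for all large $N$. We use two classical facts
about a real matrix $H$ (see~\cite{Hoffman,Schrijver}).
\begin{itemize}
\item \emph{Hoffman's bound.} There is a constant $C$ such that every $x$ is
within distance $C\|(Hx)^+\|$ of the cone $\{x' \mid Hx'\le0\}$. Here
$(\cdot)^+$ is the positive part.
\item \emph{Stiemke's lemma.} Either $Hw=0$ for some $w$ with all entries
positive, or there is $y$ with $H^{\top}y\le 0$ and $H^{\top}y\ne0$.
\end{itemize}

\subsection{VASS Markov Decision Processes}

\begin{definition}
A \emph{VASS MDP} $\A$ of dimension $d$ consists of a finite set $Q$ of states,
each of them \emph{nondeterministic} or \emph{probabilistic}, and a finite set
$T\subseteq Q\times\Z^d\times Q$ of transitions. Every state $p$ has a
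non-empty set $\Out(p)$ of outgoing transitions. If $p$ is probabilistic, these
carry positive rational probabilities $P(t)$ with sum one.
\end{definition}

Numbers are encoded in binary, and $u_t$ is the update vector of $t$. A
\emph{strategy} $\sigma$ picks the transitions in nondeterministic states,
possibly at random and depending on the history. Together with an initial state
$p$ and a counter vector $v$, it yields a measure $\prob^\sigma_{pv}$ on
infinite paths. We write $\mathbf n$ for $(n,\dots,n)$. The first time at which
some counter is negative is denoted by $\Term$; the path itself continues after
this time. We often describe a strategy by a randomized \emph{program} with
private memory. Conditioning the next choice of a program on the path so far
gives a strategy with the same distribution of paths.

\subsection{End Components and Flows}

An \emph{end component} (EC) is a strongly connected subgraph that has at least
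one transition and contains $\Out(p)$ for each of its probabilistic states $p$.
Maximal ECs are called \emph{MECs}. Inside an EC, a strategy can reach any state
in bounded expected time. We also need the \emph{minimum principle}: if a
function on the states of an EC does not increase along its nondeterministic
transitions, and does not increase in expectation at its probabilistic states,
then it is constant. Indeed, the set where it is minimal is closed under
successors.

A vector $x\in\R^T$, possibly with negative entries, is a \emph{circulation} if
at every state $p$ the incoming weight equals the outgoing weight
$x(p)=\sum_{t\in\Out(p)}x(t)$. It is a \emph{flow} if it also satisfies the
\emph{ratio condition} $x(t)=P(t)x(p)$ for all probabilistic $p$ and
$t\in\Out(p)$. The \emph{effect} of $x$ is $\Delta(x)=\sum_t x(t)u_t$. For
$B\subseteq Q$, the vector $x|_B$ agrees with $x$ on transitions with source in
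$B$ and is zero elsewhere. The \emph{count vector} of a finite path lists how
often each transition occurs in it.

The support of a non-negative flow is a union of disjoint ECs, and every EC is
the support of a non-negative flow $w$. A strategy can follow the \emph{chain
of $w$}, which takes $t\in\Out(p)$ with probability $w(t)/w(p)$. Since $w$ is
stationary for this chain, an excursion from $p$ back to $p$ has mean count
vector $w/w(p)$.

The expected number of transitions taken outside MECs is bounded by a constant
that does not depend on the strategy. To see this, note that the mean count
vector of the first $h$ steps violates the constraints on non-negative flows by
at most one. By Hoffman's bound, it is within $O(1)$ of a vector that vanishes
outside the MECs.

\section{Asymptotic Complexity Measures for VASS MDPs}
\label{sec-measures}

We consider the three measures of~\cite{AK23}. The \emph{termination
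complexity} $\calL$ equals $\Term$. The \emph{counter complexity} $\calC[c]$ is
the supremum of the counter $c$ before time $\Term$. The \emph{transition
complexity} $\calT[t]$ is the number of occurrences of $t$ among the first
$\Term$ steps. From now on, $\F$ is one of these.

A \emph{segment} of a path is a maximal subpath that lies in one MEC, possibly
a single state. Let $\mecs$ be the sequence of the MECs of the segments. It is
almost surely finite and non-empty, and its possible finite non-empty values
are the \emph{types}. We call $(\F,\beta)$ \emph{degenerate} if $\F=\calT[t]$
and $t$ belongs to no MEC of the type $\beta$.

\begin{definition}[after \cite{AK23}]\label{def-est}
A state $p$ and strategies $\sigma_1,\sigma_2,\dots$ are \emph{admissible} for
$\beta$ if $\inf_n\prob^{\sigma_n}_{p\mathbf n}[\mecs=\beta]>0$. A function $f$
is
\begin{itemize}
\item a \emph{lower estimate} of $\F$ for $\beta$ if, for each $\varepsilon>0$,
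some admissible choice satisfies\\
$\prob^{\sigma_n}_{p\mathbf n}[\F\ge f(n)^{1-\varepsilon}\mid\mecs=\beta]\to1$;
\item an \emph{upper estimate} of $\F$ for $\beta$ if, for each
$\varepsilon>0$, all admissible choices satisfy\\
$\prob^{\sigma_n}_{p\mathbf n}[\F\ge f(n)^{1+\varepsilon}\mid\mecs=\beta]\to0$;
\item a \emph{tight estimate} if it is both.
\end{itemize}
\end{definition}

Degenerate pairs must be excluded from any claim that tight estimates exist. If
$\F$ is identically zero, then an upper estimate is eventually positive, while
a lower estimate is eventually zero.

The wording in~\cite{AK23} asks only that
$\prob^{\sigma_n}_{p\mathbf n}[\mecs=\beta]$ be positive for each $n$. We call
this the \emph{literal reading}. It lets a strategy use the type to select rare
runs.

\begin{example}
Let the only counter perform a fair $\pm1$ walk in a MEC $M_1$, with a
nondeterministic exit to a MEC $M_2$ that only decrements. A strategy may exit
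only after the counter has reached some huge value without turning negative.
Under the literal reading, $\calC[c]$ therefore has no upper estimate for the
type $M_1,M_2$. Under Definition~\ref{def-est}, its tight estimate is $n$,
which is also the value assigned to it in~\cite[Section~5]{AK23}.
\end{example}

We therefore work with Definition~\ref{def-est}. Section~\ref{sec-rare} shows
that the two conjectures hold under the literal reading as well.

\section{A Dichotomy between Polynomial and Exponential Growth}
\label{sec-main}

Put $G_k(x)=x^k$ for finite $k$, and $G_\infty(x)=2^x$. Our main result is the
following.

\begin{theorem}\label{thm-main}
Let $\A$ be a VASS MDP of dimension $d$. Every type $\beta$ of length $m$ has a
degree $\deg(\F,\beta)\in\{0,1,\dots,4^{dm}\}\cup\{\infty\}$, computable in
time polynomial in $m$ and the size of $\A$, which is zero exactly for
degenerate pairs. Let $k$ denote the random variable $\deg(\F,\mecs)$. For
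every $\varepsilon>0$ there are $K$ and $n_0$ such that the following holds for
all $n\ge n_0$, all states $p$, and all strategies~$\sigma$.
\begin{itemize}
\item[(a)] $\prob^\sigma_{p\mathbf n}[\,k<\infty\text{ and }\F>Kn^k\,]
\le\varepsilon$.
\item[(b)] There is a strategy $\sigma'$, under which $\mecs$ has the same
distribution as under $\sigma$, such that
$\prob^{\sigma'}_{p\mathbf n}[\,k>0\text{ and }\F<G_k(n/K)\,]\le\varepsilon$.
\end{itemize}
\end{theorem}

Every type has positive probability for some $p$ and $\sigma$. Dividing by the
probability of the type and letting $\varepsilon$ tend to zero gives the next
statement.

\begin{corollary}\label{cor-tight}
Let $(\F,\beta)$ be non-degenerate and $k=\deg(\F,\beta)$. If $k<\infty$, then
$n^k$ is a tight estimate of $\F$ for $\beta$. Otherwise, every function in
$2^{o(n)}$ is a lower estimate.
\end{corollary}

The dichotomy of~\cite{AK23} is the distinction between $k=1$ and $k\ge2$. The
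theorem also describes the behaviour without any conditioning.

\begin{corollary}\label{cor-limit}
Let $k\ge1$ be an integer, and let $f(n)/n^{k-1}\to\infty$ and $f(n)/n^k\to0$.
Then
\[
\lim_{n\to\infty}\ \sup_\sigma\ \prob^\sigma_{p\mathbf n}[\F\ge f(n)]
\ =\ \sup_\sigma\ \prob^\sigma_p[\deg(\F,\mecs)\ge k],
\]
and the right-hand side is a computable rational number.
\end{corollary}

We first analyze one MEC whose counters start at different powers of $n$, and
then chain the MECs of a type.

\subsection{The Exponents of a Strongly Connected VASS MDP}

Fix a strongly connected VASS MDP and \emph{input exponents}
$\alpha(c)\in\{1,2,\dots\}\cup\{\infty\}$ for its counters. We construct sets
of transitions $T=T_0=T_1\supseteq T_2\supseteq\cdots$ and sets of counters
$\{1,\dots,d\}=D_1\supseteq D_2\supseteq\cdots$. They define the
\emph{exponents}
\[
\kappa(t)=\sup\{\ell\mid t\in T_\ell\},\qquad
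\kappa(c)=\sup\{\ell\mid c\in D_\ell\}.
\]
Each $T_s$ will be the support of a non-negative flow. An \emph{$s$-block} is
the set of states of a connected component of $(Q,T_s)$, and $[p]_s$ is the
$s$-block of $p$. Let $T_s(B)$ be the set of transitions of $T_s$ with source
in $B$. For an $s$-block $B$, this set is empty or forms an EC. The blocks get
finer as $s$ grows.

Suppose that a flow is executed $n^r$ times. A counter of size $n^{\kappa(c)}$
can carry a surplus from one place to another only if we can travel between
them $n^{r-\kappa(c)}$ times. This motivates the following notions.

\begin{definition}
Let $0\le j<r$. A vector $x\in\R^T$ is \emph{$(r,j)$-balanced} if
$\Delta(x|_B)(c)=0$ for every counter $c$ with $\kappa(c)\le j$ and every
$(r-\kappa(c))$-block $B$. An \emph{$(r,j)$-potential} is a function
\[
\Phi(p,v)=z(p)+\sum_{c:\,\kappa(c)\le j}y\big(c,[p]_{r-\kappa(c)}\big)\,v(c)
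\]
with real coefficients. A transition $t\in T_r$ preserves the blocks in this
formula, so it changes $\Phi$ by a constant $\Phi[t]$. The \emph{drift} of
$\Phi$ is $\Phi[t]$ at a nondeterministic transition $t$, and
$\sum_{t\in\Out(p)}P(t)\Phi[t]$ at a probabilistic state $p$. The potential is
\emph{harmonic} if all its drifts on $T_r$ are zero.
\end{definition}

An $(r,j)$-balanced vector has no effect on the counters with $\kappa(c)\le j$.
It is $(r',j')$-balanced whenever $j'\le j$ and $j'<r'\le r$, and its
restriction to an $(r-j)$-block is again $(r,j)$-balanced. We use these three
facts freely.

We now describe \emph{step $\ell$} of the construction, for $\ell\ge2$. All
exponents up to $\ell-2$ are known at this point. A probabilistic state $p$
with $\Out(p)\subseteq T_{\ell-1}$ is \emph{$\ell$-noisy} if there are
$1\le j<r$ with $r+j=\ell$, a harmonic $(r,j)$-potential $\Phi$, and
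$t\in\Out(p)$ with $\Phi[t]\ne0$. Consider the following homogeneous linear
system in $x\in\R^T$.
\begin{itemize}
\item[(S1)] $x$ is a non-negative flow that vanishes outside $T_{\ell-1}$.
\item[(S2)] $x$ is $(\ell,\ell-2)$-balanced.
\item[(S3)] $\Delta(x)(c)\ge0$ for all $c\in D_{\ell-1}$ with $\alpha(c)<\ell$.
\item[(S4)] $x(p)=0$ for all $\ell$-noisy states $p$.
\end{itemize}
Let $T_\ell$ be the union of the supports of its solutions. Let $D_\ell$
consist of those $c\in D_{\ell-1}$ for which $\alpha(c)\ge\ell$ or some
solution has $\Delta(x)(c)>0$. In particular, $\kappa(c)\ge\alpha(c)$.

For instance, take the fair $\pm1$ walk with $\alpha(c)=1$. Step~2 keeps both
transitions and gives $\kappa(c)=1$. The counter is then a harmonic
$(2,1)$-potential, so the only state is $3$-noisy, and both transitions get
exponent~$2$.

Let $x_\ell$ be a sum of solutions that witness all the strict inequalities
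above, and let $x_1$ be a non-negative flow with support $T$. After scaling,
the construction has two properties.
\begin{itemize}
\item[(X)] $x_\ell$ is an $(\ell,\ell-1)$-balanced flow with support $T_\ell$,
and $x_\ell\ge1$ on $T_\ell$. Moreover, $\Delta(x_\ell)(c)>0$ whenever
$\alpha(c)<\ell\le\kappa(c)$.
\item[(H)] If $1\le j<r$ and $\Phi$ is a harmonic $(r,j)$-potential, then
$\Phi[t]=0$ for all $t\in T_{r+j}$.
\end{itemize}
For (X), note that $\kappa(c)=\ell-1$ forces $\Delta(x_\ell)(c)=0$, and that
$Q$ is the only $1$-block.

\begin{lemma}\label{lem-compute}
The exponents are computable in polynomial time, with $\alpha$ given in binary.
If $a\ge1$ bounds the finite values of $\alpha$, then $4^da$ bounds the finite
values of $\kappa$.
\end{lemma}

See Appendix~\ref{app-compute} for the proof. An exponential dependence on $d$
is necessary. Let a nondeterministic state choose among $d$ fair walks, where
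the $i$-th walk moves counter $i$ and, for $i<d$, increments counter $i+1$.
Running the walks in order gives the exponent $2^d$.

\subsection{Upper and Lower Bounds}

\begin{lemma}\label{lem-upper}
For every $\varepsilon>0$ there is $K$ with the following property. Let
$n\ge1$, and let the initial vector $v\ge0$ satisfy $v(c)\le n^{\alpha(c)}$
whenever $\alpha(c)<\infty$. Under every strategy, with probability at least
$1-\varepsilon$, we have $\calC[c]\le Kn^{\kappa(c)}$ and
$\calT[t]\le Kn^{\kappa(t)}$ for all $c$ and $t$ of finite exponent.
\end{lemma}

The proof (Appendix~\ref{app-upper}) shows that the mean count vector of any
strategy solves (S1)--(S4) up to an error of $O(n^{\ell-1})$, and then applies
Hoffman's bound.

For the lower bound, we want to execute $x_\ell$ about $n^\ell$ times. The
count vector of a random closed walk differs from its mean by a circulation. A
strategy cannot cancel this circulation directly, because it need not satisfy
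the ratio condition. Property (H) implies that a flow can cancel its effect on
the small counters.

\begin{lemma}\label{lem-correct}
For $0\le j<s/2$ there is a linear map $L_{s,j}$ from circulations supported in
$T_s$ to flows supported in $T_{s-j}$, with $L_{s,0}=0$, such that
$\xi-L_{s,j}\xi$ is always $(s-j,j)$-balanced. If $\xi$ is supported in
$T_s(B)$ for an $(s-2j)$-block $B$, then $L_{s,j}\xi$ is supported in
$T_{s-j}(B)$.
\end{lemma}

The proof is in Appendix~\ref{app-correct}. During $N^s$ steps, the fluctuation
reaches size $N^j$ about $N^{s-2j}$ times. Correcting it each time costs
$N^{s-j}$ steps in total, which is what the transitions of $T_{s-j}$ can
afford. The corrections fluctuate too, but at a lower level, so the recursion
ends. This gives the next lemma. In it and in Lemma~\ref{lem-exp}, the initial
state is arbitrary and termination is ignored.

\begin{lemma}\label{lem-schedule}
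Fix $\ell\ge2$. For every integer $N\ge1$ there is an almost surely halting
program with the following properties.
\begin{itemize}
\item[(i)] If $\kappa(c)<\ell$, then the largest deviation of $c$ from its
initial value is $O_P(N^{\kappa(c)})$.
\item[(ii)] The largest distance of the current count vector from
$\{\theta x_\ell\mid 0\le\theta\le N^\ell\}$ is $O_P(N^{\ell-1})$. So is the
distance of the final count vector from $N^\ell x_\ell$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem-exp}
There are $\nu>0$ and, for every integer $N\ge1$, an almost surely halting
program with the following properties. If $\alpha(c)<\infty$, then $c$ drops by
at most $O_P(N)$ below its initial value. With probability tending to one, the
program makes at most $2^N$ steps, executes every $t$ with $\kappa(t)=\infty$
at least $2^{\nu N}$ times, and adds at least $2^{\nu N}$ to every $c$ with
$\alpha(c)<\kappa(c)=\infty$.
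\end{lemma}

These are proved in Appendices~\ref{app-schedule} and~\ref{app-exp}. Running
the programs one after another attains all exponents simultaneously
(Appendix~\ref{app-pump}).

\begin{lemma}\label{lem-pump}
For every $\varepsilon>0$ there is $\delta>0$ such that for all large $n$ some
almost surely halting program does the following, from any state and any $v$
with $v(c)\ge G_{\alpha(c)}(n)$ for all $c$. With probability at least
$1-\varepsilon$, it keeps the counters non-negative, executes every $t$ at
least $G_{\kappa(t)}(\delta n)$ times, and leaves every $c$ with value at least
$G_{\kappa(c)}(\delta n)$.
\end{lemma}

\subsection{General VASS MDPs}

Let $\A$ be arbitrary and let $\beta=M_1,\dots,M_m$ be a type. Put
$\alpha_0=(1,\dots,1)$. Let $\kappa_i$ be the exponents of $M_i$ for the input
$\alpha_{i-1}$, and let $\alpha_i$ be the restriction of $\kappa_i$ to the
counters. With $\max\emptyset=0$, we define
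\begin{gather*}
\deg(\calC[c],\beta)=\alpha_m(c),\qquad
\deg(\calT[t],\beta)=\max\{\kappa_i(t)\mid t\text{ belongs to }M_i\},\\
\deg(\calL,\beta)=\max_t\,\deg(\calT[t],\beta).
\end{gather*}
Lemma~\ref{lem-compute} gives the bound $4^{dm}$ and the running time. Cycles
between MECs cause no difficulty, because only $O_P(1)$ steps are taken outside
MECs. Appendix~\ref{app-main} completes the proofs of Theorem~\ref{thm-main}
and Corollary~\ref{cor-limit}.

\section{Conditioning on Rare Types}
\label{sec-rare}

\begin{theorem}\label{thm-rare}
Let $(\F,\beta)$ be non-degenerate. Under the literal reading of
Section~\ref{sec-measures}, either $n^k$ is a tight estimate of $\F$ for
$\beta$ for some integer $k\ge1$, or every function in $2^{o(n)}$ is a lower
estimate. The case that applies and the value of $k$ are computable.
\end{theorem}

As long as a strategy can still rule out $\beta$, it can discard every random
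outcome it dislikes. The probabilistic states met during this period thus
behave nondeterministically, and Theorem~\ref{thm-main} applies to a modified
system. The details are in Appendix~\ref{app-rare}. The resulting $k$ may
exceed $\deg(\F,\beta)$, and we do not claim a polynomial time bound for it.

\section{Conclusions}

For every type of a VASS MDP, the complexity has an exact integer degree or is
at least exponential, and the degree can be found by linear programming. We
have not determined the largest finite degree of a strongly connected system of
dimension $d$; it lies between $2^d$ and $4^d$. It would also be interesting to
classify the growth above $2^{\Omega(n)}$, and to add a player who tries to
keep the complexity low.

\appendix

\section{Proofs for Section~\ref{sec-main}}

\subsection{Proof of Lemma~\ref{lem-compute}}
\label{app-compute}

\paragraph{One step.}
If $p$ is $\ell$-noisy because of an $(r,j)$-potential $\Phi$, then $j$ is the
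exponent of a counter. Suppose it is not. For $j=1$, the potential depends only
on the state, and the minimum principle gives $\Phi[t]=0$ on $T_r$. For
$j\ge2$, it is an $(r,j-1)$-potential, so $p$ is $(\ell-1)$-noisy, contrary to
$\Out(p)\subseteq T_{\ell-1}$. Hence at most $d$ values of $j$ have to be
examined. Step $\ell$ thus amounts to polynomially many linear programs, whose
coefficients come from the VASS MDP.

\paragraph{Skipping steps.}
Let $E$ consist of $0$, the finite values of $\alpha$, and the values of
$\kappa$ up to $\ell-2$. Suppose that $\ell\ge3$ and $\ell-1\notin E+E+E$. We
show that $x_{\ell-1}$ solves the system of step $\ell$, with strict
inequalities in (S3). Then this step changes nothing.

Condition (S1) is clear. If $\kappa(c)\le\ell-2$, then no transition has
exponent $\ell-1-\kappa(c)$. So $T_{\ell-\kappa(c)}=T_{\ell-1-\kappa(c)}$, and
(S2) follows from (X). Since $\alpha(c)\ne\ell-1$ for all $c$, (X) also gives
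(S3) strictly. Finally, suppose that $p$ is $\ell$-noisy because of an
$(r,j)$-potential $\Phi$. Then $j\in E$, and the assumption on
$\ell-1=j+(r-1)$ yields $r-1\ne j$, $T_r=T_{r-1}$, and
$T_{r-\kappa(c)}=T_{r-1-\kappa(c)}$ for $\kappa(c)\le j$. So $\Phi$ is a
harmonic $(r-1,j)$-potential and $p$ is $(\ell-1)$-noisy, which is impossible.

After step~2, the algorithm can therefore always jump to the next $\ell$ with
$\ell-1\in E+E+E$, and stop if there is none. The set $E$ only grows and has at
most $1+2d+|T|$ elements, so polynomially many steps are executed. A new
element is $1$ or at most three times the previous maximum, so all numbers have
polynomially many bits.

\paragraph{The size of the exponents.}
Fix $k\in\{1,2,\dots\}\cup\{\infty\}$. Call a counter \emph{low} if
$\kappa(c)<k$, and let $S_k$ be the sum of the exponents of the low counters. A
\emph{local potential} on an $s$-block $B$ is a function
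$\Phi(q,v)=z(q)+y\cdot v$, for $q\in B$, where $y$ is supported on the low
counters. The $s$-block is \emph{stable} if every local potential with
non-positive drifts on $T_s(B)$ has $\Phi[t]=0$ for all $t\in T_s(B)$.

\smallskip\noindent
\emph{Claim 1. Let $B$ be a stable $s$-block, $s\ge1$. If $s\le k$, then $B$
has no $(s+1)$-noisy state. If $s<k$, then $T_{s+1}(B)=T_s(B)$, so $B$ is a
stable $(s+1)$-block.}

Let $1\le j<r$ and $r+j=s+1$. Then $j<k$ and $r\le s$, so a harmonic
$(r,j)$-potential restricts to a local potential on $B$ with zero drifts. This
proves the first part.

Next, apply Stiemke's lemma to the matrix with one column for each
nondeterministic transition and each probabilistic state of $T_s(B)$. A column
lists the mean change of the low counters and of the indicators of the states.
Stability excludes the second alternative. So there is a non-negative flow $w$
with support $T_s(B)$ and no effect on the low counters. It satisfies (S1),
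(S2), and (S4) of step $s+1$. If $s<k$, then a counter constrained by (S3) is
either low, or increased by $x_{s+1}$. Hence $w+\lambda x_{s+1}$ is a solution
for large $\lambda$, and the claim follows.

\smallskip\noindent
\emph{Claim 2. For every state $p$ there is $h\le2S_k$ such that the
$(h+1)$-block of $p$ is stable.}

Start with $h=0$. If $B=[p]_{h+1}$ is not stable, choose a violating local
potential $\Phi$ that minimizes $j=\max\{\kappa(c)\mid y(c)\ne0\}$. Note that
$y\ne0$ by the minimum principle. Put $r=h+j+1$, so that $B$ is an
$(r-j)$-block. The flow $x_r|_B$ is $(r,j)$-balanced, and hence
$\sum_{t\in T_r(B)}x_r(t)\Phi[t]=0$. As the drifts are non-positive, they all
vanish on $T_r(B)$. Extended by zero outside $B$, the function $\Phi$ is thus a
harmonic $(r,j)$-potential. By (H), we have $\Phi[t]=0$ on $T_{h+2j+1}(B)$.
Replace $h$ by $h+2j$ and repeat.

Consider the potentials chosen with the same value $j$. Their coefficient
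vectors on the counters of exponent $j$ are linearly independent. Otherwise, we
could subtract a combination of earlier potentials from a later one and lower
its value $j$, without changing any $\Phi[t]$ on the later block. So $j$ is
chosen at most as often as there are counters of exponent $j$. The process
therefore stops with $h\le2S_k$, as claimed.

\smallskip
For $k=\infty$, the two claims show that every finite $\kappa(t)$ is at most
$2S_\infty$. Now suppose that a counter $c$ has a finite exponent
$k>\max(a,3S_k)$. By the claims, $T_{2S_k+1}=\dots=T_k$ and no state is
$(k+1)$-noisy. For a low counter $c'$ we have $k-\kappa(c')\ge2S_k+1$, so the
$(k-\kappa(c'))$-blocks are also the $(k+1-\kappa(c'))$-blocks. By (X) and
$k>a$, the flow $x_k$ solves the system of step $k+1$ and increases $c$. This
contradicts $\kappa(c)=k$.

Hence the finite counter exponents $k_1\le k_2\le\cdots$ satisfy
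$k_i\le\max(a,3(k_1+\dots+k_{i-1}))$. By induction, $S_\infty\le4^{d-1}a$, and
all finite exponents are at most $2S_\infty\le 4^da$. \qed

\subsection{Proof of Lemma~\ref{lem-upper}}
\label{app-upper}

We show, by induction on $\ell\ge2$, that the bounds hold for all exponents up
to $\ell-1$. Assume that those up to $\ell-2$ hold with probability at least
$1-\varepsilon$ for a constant $K$. For $\ell=2$, this is vacuous. Let $\tau_0$
be the minimum of $\Term$ and the first time at which one of these bounds is
exceeded. Then $\prob[\tau_0=\Term]\ge1-\varepsilon$.

Let $\tau\le\tau_0$ be a bounded stopping time, and let $x$ be the mean count
vector of the first $\tau$ steps. We claim that $x$ violates each constraint of
step $\ell$ by $O(n^{\ell-1})$. The constants may depend on $K$, but not on
$n$, $v$, $\tau$, or the strategy.

(S1) The vector $x$ is non-negative and satisfies the ratio condition. The
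incoming and outgoing weights of a state differ by at most one. Outside
$T_{\ell-1}$, its entries are $O(n^{\ell-2})$.

(S2) Let $\kappa(c)=j\le\ell-2$, and let $B$ be an $(\ell-j)$-block. The path
can leave $B$ only by a transition of exponent at most $\ell-j-1$. So the steps
with source in $B$ form $O(n^{\ell-j-1})$ intervals. Each interval changes $c$
by $O(n^j)$.

(S3) The counter starts at a value of at most $n^{\ell-1}$, and at time $\tau$
it is at least $-O(1)$.

(S4) Let $p$ be $\ell$-noisy because of an $(r,j)$-potential $\Phi$. Let
$\Phi_i$ be its value after $i$ steps, and put $X_i=\Phi_{i+1}-\Phi_i$. Up to
time $\tau$ we have $|\Phi_i|=O(n^j)$. A transition $t\notin T_r$ is taken
$O(n^{\kappa(t)})$ times. It can change the coefficient of $c$ only if
$\kappa(t)+\kappa(c)\le r-1$, and such a change contributes $O(n^{\kappa(c)})$
to $|X_i|$. Hence the sum of $|X_i|$ over the steps outside $T_r$ is
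$O(n^{r-1})$. The steps in $T_r$ contribute nothing to
$\Exp\sum_{i<\tau}\Phi_iX_i$, because $\Phi$ is harmonic. Using $j\le r-1$, we
get
\[
\Exp\sum_{i<\tau}X_i^2
=\Exp\big[\Phi_\tau^2-\Phi_0^2\big]-2\,\Exp\sum_{i<\tau}\Phi_iX_i
=O(n^{2j})+O(n^{j+r-1})=O(n^{\ell-1}).
\]
The left-hand side is at least $x(p)\sum_{t\in\Out(p)}P(t)\Phi[t]^2$, and this
last sum is a positive constant. The claim follows.

By Hoffman's bound, $x$ is within $O(n^{\ell-1})$ of an exact solution.
Therefore $x(t)=O(n^{\ell-1})$ if $\kappa(t)=\ell-1$, and
$\Delta(x)(c)=O(n^{\ell-1})$ if $\kappa(c)=\ell-1$. For such a transition, take
$\tau=\min(\tau_0,h)$, let $h\to\infty$, and apply Markov's inequality. For
such a counter, also stop when it first exceeds $K'n^{\ell-1}$. Its value at
time $\tau$ is at least $-O(1)$ and has mean $O(n^{\ell-1})$, since
$\alpha(c)\le\ell-1$. So it exceeds $K'n^{\ell-1}$ before $\tau_0$ with
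probability $O(1/K')$. As $\varepsilon$ and $K'$ are arbitrary, the induction
step is complete. \qed

\subsection{Proof of Lemma~\ref{lem-correct}}
\label{app-correct}

Let $j\ge1$ and $r=s-j$. Let $\Lambda(x)$ be the vector of all numbers
$\Delta(x|_B)(c)$, where $\kappa(c)\le j$ and $B$ is an $(r-\kappa(c))$-block.
The kernel of $\Lambda$ consists of the $(r,j)$-balanced vectors. Let $\xi$ be
a circulation supported in $T_s$, and suppose that no flow $w$ supported in
$T_r$ has $\Lambda(w)=\Lambda(\xi)$. Then there is $y$ such that
$y\cdot\Lambda$ vanishes on all these flows, while $y\cdot\Lambda(\xi)\ne0$.

Let $V$ be the space of vectors supported in $T_r$ that satisfy the ratio
condition. Let $\partial_q(w)$ be the incoming minus the outgoing weight of
$q$. The flows in $V$ form the common kernel of the $\partial_q$. Hence there
are numbers $z(q)$ with $y\cdot\Lambda+\sum_qz(q)\partial_q=0$ on $V$. For the
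$(r,j)$-potential $\Phi$ with coefficients $y,z$, this says that
$\sum_tw(t)\Phi[t]=0$ for all $w\in V$. So $\Phi$ is harmonic. Now (H) gives
$y\cdot\Lambda(\xi)=\sum_t\xi(t)\Phi[t]=0$, a contradiction.

Thus a suitable flow $w$ exists. If $\xi$ is supported in $T_s(B)$ for an
$(r-j)$-block $B$, then $w|_B$ is suitable too. Choose a basis of the
circulations supported in $T_s(B)$ for each such block, define $L_{s,j}$ on it
in this way, and extend linearly. \qed

\subsection{Proof of Lemma~\ref{lem-schedule}}
\label{app-schedule}

All constants below are independent of $N$, and $p$ always denotes the current
state.

\paragraph{Walks.}
Let $B=[p]_s$ and $T_s(B)\ne\emptyset$. We use two kinds of random closed walks
\emph{of level $s$}.
\begin{itemize}
\item A \emph{tour} follows the chain of $x_s|_B$ until it has used all of
$T_s(B)$ and is back in $p$.
\item Let $w$ be a flow with $\|w\|=O(1)$ and
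$\lambda x_s|_B\le w\le3\lambda x_s|_B$ for some $\lambda>0$. A \emph{$w$-walk}
draws a number from $\{\lfloor w(p)\rfloor,\lceil w(p)\rceil\}$ with mean
$w(p)$, and makes that many excursions from $p$ in the chain of $w$.
\end{itemize}
The transition probabilities of these chains are bounded away from zero. So at
every moment, the remaining length of a walk has a uniformly exponential tail.
The mean count vector $g$ of a walk is a flow supported in $T_s(B)$, and $g=w$
for a $w$-walk.

A \emph{move} of a walk is one of its transitions or its initial draw. Let $Y$
be the conditional mean of its final count vector, given its moves so far. Then
$Y$ starts at $g$, ends at the actual count vector, and is always within $O(1)$
of the current count vector of the walk. We call the change of $Y$ in a move
the \emph{innovation} of that move. It is a circulation supported in $T_s(B)$,
has norm $O(1)$, and has conditional mean zero.

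\paragraph{The program.}
The program has registers in $\R^T$, initially zero. There is a register
$b[r,j,B]$ for all $1\le j\le r<\ell$ and $(r-j)$-blocks $B$. There is a
register $e[s,j,B]$ for all $1\le s\le\ell$, $1\le j\le\lceil s/2\rceil$, and
$s$-blocks $B$. The program makes $N$ successive calls of
$\Run(\ell,\ell-1,N^{\ell-1}x_\ell)$, with the following procedures.

\begin{description}
\item[$\Run(r,j,w)$.] If $w=0$, return. If $j=0$, make a $w$-walk of level $r$.
Otherwise, make a tour of level $r-j$, and let $g$ be its mean count vector. On
the first visit of the tour to each $(r-j+1)$-block $B'$, suspend the tour and
call $\Run(r,j-1,w|_{B'}/N)$ exactly $N$ times. After the tour, call
$\Debt(r-j,1,g)$.

In both cases, the walk has level $r-j$. Immediately after each of its moves,
call $\Noise(r-j,1,\xi)$, where $\xi$ is the innovation of the move.

\item[$\Debt(r,j,g)$.] Let $B=[p]_{r-j}$ and add $g$ to $b[r,j,B]$. If $j<r$
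and the new content $h$ has $\|h\|\ge N^j$, do the following. Reset the
register to zero, put $f=2\|h\|\,x_r|_B$, call $\Run(r,j,f-h)$, and call
$\Debt(r,j+1,f)$.

\item[$\Noise(s,j,\xi)$.] Add $\xi$ to $e[s,j,[p]_s]$. If $2j<s$ and the new
content $\zeta$ has $\|\zeta\|\ge N^j$, do the following. Reset the register to
zero, call $\Noise(s,j+1,\zeta)$, and call
$\Debt(s-j,j,(L_{s,j}-L_{s,j-1})\zeta)$.
\end{description}

A subcall either has a smaller first argument than its caller, or it has the
same first argument $r$ and stands further right in the list
\[
\Debt(r,1),\dots,\Debt(r,r),\ \Run(r,r-1),\dots,\Run(r,0),\
\Noise(r,1),\Noise(r,2),\dots
\]
So the depth of the recursion is $O(1)$, and every call halts almost surely. It
halts in the state where it began, so suspended walks can be resumed. The moves
made inside a subcall do not count as moves of the suspended walk.

\paragraph{Invariants.}
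The following statements hold surely, by induction along the above order of
calls.
\begin{itemize}
\item In $\Run(r,j,w)$, the vector $w$ is a flow of norm $O(N^j)$ with
$\lambda x_r|_B\le w\le3\lambda x_r|_B$, for $B=[p]_{r-j}$ and some
$\lambda>0$. If $j\ge1$, it is $(r,j-1)$-balanced.
\item In $\Debt(r,j,g)$, both $g$ and the register are $(r,j-1)$-balanced flows
supported in $T_r([p]_{r-j})$. The norm of $g$ is $O(N^j)$, and so is that of
the register if $j<r$.
\item In $\Noise(s,j,\xi)$, both $\xi$ and the register are circulations
supported in $T_s([p]_s)$. The norm of $\xi$ is $O(N^{j-1})$, and that of the
register is $O(N^j)$ if $2j<s$.
\end{itemize}
The calls issued by $\Run$ preserve them because each $w|_{B'}$ is again an
$(r,j-1)$-balanced flow, and being $(r-j,0)$-balanced is no restriction. For
the calls issued by $\Debt$, property (X) shows that $f$ is $(r,j)$-balanced
and that $\|h\|x_r|_B\le f-h\le3\|h\|x_r|_B$. For the call of $\Debt$ issued by
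$\Noise$, write
\[
(L_{s,j}-L_{s,j-1})\zeta=(\zeta-L_{s,j-1}\zeta)-(\zeta-L_{s,j}\zeta).
\]
By Lemma~\ref{lem-correct}, both terms on the right are $(s-j,j-1)$-balanced,
and the left-hand side is a flow supported in $T_{s-j}([p]_{s-2j})$.

\paragraph{The number of calls.}
Let $R(r,j)$ be the expected number of calls $\Run(r,j,\cdot)$. We prove
\begin{equation}\label{eq-calls}
R(r,j)=O(N^{r-j})
\end{equation}
by downward induction on $r$. For $r=\ell$, these calls come only from the main
program and from the recursion of $\Run$, which branches at most $|Q|N$ times.
So \eqref{eq-calls} holds.

We first record a consequence of having \eqref{eq-calls} for all first
arguments $\ge s$. The expected number of walks of level $s$ is at most
$\sum_{j}R(s+j,j)=O(N^s)$, and the expected number of their moves is also
$O(N^s)$. The running sum $W$ of the innovations of level $s$ in an $s$-block
$B$ is therefore a martingale with expected quadratic variation $O(N^s)$.
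Whenever $e[s,j,B]$ receives a summand, all $e[s,j',B]$ with $j'<j$ have just
been reset, with no move in between. Hence its new content is the increment of
$W$ since its own last reset. The vectors $\zeta$ removed from this register
are thus increments of $W$ between successive stopping times. By orthogonality,
$\Exp\sum\|\zeta\|^2=O(N^s)$. Each of them has norm at least $N^j$, so
\begin{equation}\label{eq-noise}
\Exp\sum\|\zeta\|=O(N^{s-j}).
\end{equation}
The register $e[s,\lceil s/2\rceil,B]$ is never reset, so it always holds a
past value of $W$. By Doob's maximal inequality, its largest norm is
$O_P(N^{s/2})$.

Now let $r<\ell$, and assume \eqref{eq-calls} for all larger first arguments.
Let $I_j$ be the expected sum of $\|g\|$ over all calls $\Debt(r,j,g)$. The
calls issued by $\Run$ contribute $\sum_{i\ge1}O(R(r+i,i))=O(N^r)$. Those
issued by $\Noise(r+j,j,\cdot)$ contribute $O(N^r)$ by \eqref{eq-noise}. Those
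issued by $\Debt(r,j-1,\cdot)$ contribute $O(I_{j-1})$, because the total norm
removed from a register is at most the total norm added to it. Hence
$I_j=O(N^r)$ for all $j$. For $1\le j<r$, the registers $b[r,j,\cdot]$ are thus
reset $O(N^{r-j})$ times in expectation. With $R(r,r)=0$, we obtain
\[
R(r,j)\le O(N^{r-j})+|Q|N\cdot R(r,j+1)\qquad(0\le j<r),
\]
and \eqref{eq-calls} follows. By Markov's inequality for $I_r$, the largest
norm of $b[r,r,Q]$ is $O_P(N^r)$.

In summary, every register with second index $j$ has largest norm $O_P(N^j)$.

\paragraph{Accounting.}
Let $X$ be the count vector of the whole path so far, and put
\[
Z=X-\sum_{r,j,B}b[r,j,B]-\sum_{s,j,B}(\mathrm{id}-L_{s,j-1})\,e[s,j,B].
\]
We claim that a completed call, including its subcalls, changes $Z$ as follows:
\[
\Run(r,j,w):\ +w,\qquad \Debt(r,j,g):\ -g,\qquad
\Noise(s,j,\xi):\ -(\mathrm{id}-L_{s,j-1})\xi .
\]
Assume this for the subcalls. In $\Debt$, a reset and its two subcalls
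contribute $h+(f-h)-f=0$. In $\Noise$, they contribute
\[
(\mathrm{id}-L_{s,j-1})\zeta-(\mathrm{id}-L_{s,j})\zeta
-(L_{s,j}-L_{s,j-1})\zeta=0 .
\]
A walk and its calls of $\Noise$ contribute its count vector minus the sum of
its innovations, which is its mean count vector. This settles $\Run$ for $j=0$.
For $j\ge1$, the total is $g+\sum_{B'}w|_{B'}-g=w$. The claim is proved.

Call a time-dependent vector \emph{$j$-small} if its largest norm is $O_P(N^j)$
and it never has an effect on a counter with $\kappa(c)<j$. Every term of $X-Z$
is $j$-small, where $j$ is the second index of the register.

At any moment, $Z$ is the sum of $iN^{\ell-1}x_\ell$, where $i\le N$ counts the
completed top-level calls, and of one term for each of the $O(1)$ active calls.
This term is the change caused so far by the call's own instructions and its
completed subcalls. For $\Debt$ and $\Noise$ with second argument $j$, it is a
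sum of at most four of the vectors in the above calculation, and the invariants
show that it is $j$-small. For $\Run(r,j,w)$, the walk, its reported
innovations, and the final call of $\Debt$ contribute $O(1)$, because $Y$ stays
within $O(1)$ of the count vector of the walk. This part is $0$-small. The
recursive calls contribute $\sum_{B'}\theta_{B'}w|_{B'}$ with
$0\le\theta_{B'}\le1$. This part is $j$-small, since every $w|_{B'}$ is
$(r,j-1)$-balanced.

All second indices are at most $\ell-1$. So $X-iN^{\ell-1}x_\ell$ is a sum of
$O(1)$ vectors, each $j$-small for some $j\le\ell-1$. This proves (ii). The
effect of a $j$-small vector on $c$ is zero if $j>\kappa(c)$, and
$O_P(N^{\kappa(c)})$ otherwise. Since $\Delta(x_\ell)(c)=0$ for
$\kappa(c)<\ell$, we get (i). \qed

\subsection{Proof of Lemma~\ref{lem-exp}}
\label{app-exp}

Let $j\ge1$ bound all finite values of $\alpha$ and $\kappa$. Put $s=3j+1$,
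$x=x_s$, and $L=L_{s,j}$. The sets $T_r$ with $r>j$ are all equal, and we
denote them by $T_\infty$. Call $c$ \emph{growing} if
$\alpha(c)<\kappa(c)=\infty$. By (X), there is $\mu>0$ with
$\Delta(x)(c)\ge2\mu$ for all growing $c$. If $T_\infty=\emptyset$, no counter
is growing and the empty program works.

Otherwise, consider the blocks $B$ of $T_\infty$ that contain a transition. Let
$\xi$ be a circulation supported in $T_\infty(B)$. By (X) and
Lemma~\ref{lem-correct}, $L\xi$ is a flow supported in $T_\infty(B)$, and
neither $x|_B$ nor $\xi-L\xi$ affects a counter of finite exponent. Choose
$0<\gamma\le1/4$ such that $\|\xi\|\le\gamma$ implies $\|L\xi\|\le1/2$ and
$\|\Delta(\xi-L\xi)\|\le\mu/|Q|$.

\paragraph{Epochs.}
An \emph{epoch} in $B$ consists of $N$ independent $w$-walks, as defined in
Appendix~\ref{app-schedule} but without any subcalls. Here $w=x|_B-L\xi/N$,
where $\xi$ is the error of the previous epoch in $B$, or zero for the first
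one. The \emph{error} of an epoch is its count vector minus $Nw$. If its norm
exceeds $\gamma N$, the epoch \emph{fails} and the program halts.

Until then, $\frac12x|_B\le w\le\frac32x|_B$, so the lengths of the walks have
uniformly exponential tails. By the Chernoff bound for such variables, an epoch
fails with conditional probability $O(e^{-\theta N})$, for a constant
$\theta>0$. A successful epoch has length $O(N)$ and uses every transition of
$T_\infty(B)$ at least $N/4$ times. The total count vector of the first $h$
epochs in $B$, with errors $\xi_1,\dots,\xi_h$, is
\begin{equation}\label{eq-epochs}
hN\,x|_B+\sum_{i=1}^h(\xi_i-L\xi_i)+L\xi_h .
\end{equation}

\paragraph{Rounds.}
Let $\Gamma>0$ be such that one successful epoch in every block moves a counter
by at most $\Gamma N$ in total, and put $\eta=\min(1,\mu/\Gamma)$. Fix
$0<\rho\le1/2$ with $2^\rho<e^\theta$. The program makes
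$\lfloor\rho N\rfloor$ rounds. In round $i$, it travels to each block in turn
and runs $m_i=\lceil(1+\eta)^i\rceil$ epochs there.

There are $O(2^{\rho N})$ epochs, so with probability tending to one none of
them fails. Travelling takes $O(N)$ steps in expectation. Hence it changes the
counters by $O_P(N)$, and the total length is at most $2^N$ with probability
tending to one. From now on, we disregard travelling and assume that no epoch
fails.

By \eqref{eq-epochs}, a counter of finite exponent stays within $O(N)$ of its
initial value. Put $s_i=m_1+\dots+m_i$. By \eqref{eq-epochs} and the choice of
$\gamma$, a growing counter has gained at least $\mu Ns_i-O(N)$ after round
$i$. Summing the geometric series gives $m_{i+1}\le\eta s_i+3$. So during round
$i+1$, the counter loses at most $\Gamma Nm_{i+1}\le\mu Ns_i+3\Gamma N$. It
thus never drops by more than $O(N)$ below its initial value. After the last
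round, $s_i\ge(1+\eta)^{\lfloor\rho N\rfloor}$, which gives the remaining
claims for a suitable $\nu>0$. \qed

\subsection{Proof of Lemma~\ref{lem-pump}}
\label{app-pump}

Let $\ell^*\ge1$ bound all finite exponents. The program has stages
$1,\dots,\ell^*$ and a final stage. Each may fail with probability
$\varepsilon/(\ell^*+1)$, which fixes the constants in its $O_P$-bounds. Each
stage then uses $N=\lfloor\gamma n\rfloor$, where the constant $\gamma>0$ is
chosen small enough in terms of these constants and of the previous stages. We
maintain that, after stage $\ell$, every counter $c$ is at least
$G_k(\delta_\ell n)$, where $\delta_\ell>0$ is a constant and
\[
k=\max\big(\alpha(c),\min(\kappa(c),\ell)\big).
\]

Stage~1 makes $N$ tours of level~1, without subcalls. It uses every transition
at least $N$ times and has length $O_P(N)$. So for small $\gamma$, no counter
loses more than half of its value.

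Stage $\ell\ge2$ runs the program of Lemma~\ref{lem-schedule}. For large $n$,
it uses every $t\in T_\ell$ at least $N^\ell/2$ times. For the counters, there
are three cases.
\begin{itemize}
\item If $\kappa(c)<\ell$, then $c$ starts at
$(\delta_{\ell-1}n)^{\kappa(c)}$ or more and moves by $O_P(N^{\kappa(c)})$.
\item If $\alpha(c)\ge\ell$, then $c$ starts at
$G_{\alpha(c)}(\delta_{\ell-1}n)$ or more and moves by $O_P(N^\ell)$.
\item If $\alpha(c)<\ell\le\kappa(c)$, then $c$ starts at
$(\delta_{\ell-1}n)^{\ell-1}$ or more. Since $\Delta(x_\ell)(c)>0$, it drops by
at most $O_P(N^{\ell-1})$, and its final gain is at least
$N^\ell\Delta(x_\ell)(c)-O_P(N^{\ell-1})$.
\end{itemize}
For small $\gamma$ and large $n$, no counter loses more than half of its value,
and the invariant follows.

The final stage runs the program of Lemma~\ref{lem-exp}. A counter with
$\alpha(c)<\infty$ starts at $\delta_{\ell^*}n$ or more and drops by $O_P(N)$.
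Any other counter starts at $2^{\delta_{\ell^*}n}$ or more and drops by
$O(2^N)$. Again, no counter loses more than half of its value. This stage
supplies the bounds for the infinite exponents. \qed

\subsection{Proofs of Theorem~\ref{thm-main} and Corollary~\ref{cor-limit}}
\label{app-main}

Choose $m_0$ such that, under every strategy, fewer than $m_0$ transitions are
taken outside MECs with probability at least $1-\varepsilon/3$. On this event,
there are at most $m_0$ segments. So only finitely many pairs
$(M_i,\alpha_{i-1})$ occur, and all constants below can be chosen uniformly. We
apply Lemmas~\ref{lem-upper} and~\ref{lem-pump} with error
$\varepsilon/(3m_0)$, conditionally on the history at the start of a segment.
Recall that $\calL=\sum_t\calT[t]$ and $\alpha_0\le\alpha_1\le\cdots$.

\paragraph{Part (a).}
Suppose that the $i$-th segment starts before termination, and that each
counter with $\alpha_{i-1}(c)<\infty$ is then at most
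$(K_in)^{\alpha_{i-1}(c)}$. Until the segment ends, $\sigma$ acts as a strategy
of $M_i$. Lemma~\ref{lem-upper}, applied with $K_in$ in place of $n$, bounds
the counters in this segment by $O(n^{\alpha_i(c)})$ and the transition counts
by $O(n^{\kappa_i(t)})$, wherever these exponents are finite. The transitions
outside MECs add $O(1)$. This gives the assumption for the next segment, and
(a) follows by induction.

\paragraph{Part (b).}
The strategy $\sigma'$ keeps a simulated history of $\sigma$, and follows
$\sigma$ outside MECs. When the $i$-th segment starts, it privately samples how
$\sigma$ would continue. The outcome is either a finite segment with an exit
transition, which is appended to the simulated history, or the event that
$\sigma$ stays in $M_i$ forever. If $i\le m_0$, the strategy now runs the
program of Lemma~\ref{lem-pump} for $(M_i,\alpha_{i-1})$, with $\delta_in$ in
place of $n$. Then it stays in $M_i$, or it travels inside $M_i$ to the sampled
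exit transition and takes it. This is possible because exit transitions have
nondeterministic sources. The distributions of $\mecs$ and of the number of
transitions outside MECs are unchanged.

With probability at least $1-\varepsilon/3$, the travelling in the first $m_0$
segments takes $O(1)$ steps. The counters then change by $O(1)$ before the
first program and between consecutive programs. So the constants $\delta_i>0$
can be chosen successively in such a way that the output of one program meets
the requirement of the next, for all large $n$. This proves (b).

\paragraph{Corollary~\ref{cor-limit}.}
For large $n$, we have $Kn^{k-1}<f(n)\le G_{k'}(n/K)$ for all $k'\ge k$. By (a)
and (b), the two suprema in the corollary then differ by at most $\varepsilon$.
Steps $2,\dots,k$ of the construction depend only on $\min(\alpha,k)$. Hence a
finite automaton reading the path can track $\min(\alpha_i,k)$ and detect when
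the degree reaches $k$. The degree never decreases when a type is extended. So
the limit is a maximal reachability probability in a finite MDP, which is
rational and computable~\cite[Chapter~10]{BK}. \qed

\section{Proofs for Section~\ref{sec-rare}}
\label{app-rare}

We prove Theorem~\ref{thm-rare}. Let $\beta=M_1,\dots,M_m$. Extend the states
of $\A$ by the number of segments begun so far, replaced by $\bot$ once the
sequence of their MECs is not a prefix of $\beta$. The MECs of this product are
copies of MECs of $\A$. Up to a null set, $\mecs=\beta$ holds exactly when the
path eventually stays in the copy $M^*$ of $M_m$ with index $m$.

Let $U$ be the set of product states from which some strategy gives this event
probability zero. In a finite MDP, the minimal probability of such an event is
attained and computable~\cite[Chapter~10]{BK}. So there is $\omega>0$ such that
its probability is at least $\omega$ from every state outside $U$, under every
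strategy. All successors of a probabilistic state of $U$ are in $U$. Every MEC
lies inside $U$ or is disjoint from it.

Let $\A'$ have two parts. The first is a copy of $U$ in which all states are
nondeterministic. The second is an unchanged copy of the product, and the
transitions that leave $U$ in the first part lead into it. A path starts in the
first part if its initial state is in $U$, and in the second part otherwise.
Every path of $\A$ thus lifts to a unique path of $\A'$. Its \emph{prelude} is
the portion up to its arrival in the second part, which may be empty or
infinite.

The lifted paths that eventually stay in a copy of $M^*$ have finitely many
types $\beta'$ in $\A'$. Indeed, the MECs of the first part are strongly
connected components and cannot be re-entered, and there are at most $m$
segments in the second part. Let $k\ge1$ be the largest degree of $\F$ over
these types. If $\F=\calT[t]$, we also maximize over the copies of $t$. This
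value is computable. Fix a small $\varepsilon>0$, and take $K$ and large $n$ as
in Theorem~\ref{thm-main} for $\A'$, using a union bound over the copies of $t$
if necessary.

\paragraph{Upper estimate.}
Let $k<\infty$, and let $\sigma$ be a strategy of $\A$ that gives $\beta$
positive probability. Conditioned on a finite prelude $\pi$, it behaves like a
strategy of $\A'$ that first follows $\pi$ deterministically. By
Theorem~\ref{thm-main}(a),
\[
\prob[\F>Kn^k,\ \mecs=\beta\mid\pi]\ \le\ \varepsilon\ \le\
(\varepsilon/\omega)\,\prob[\mecs=\beta\mid\pi].
\]
An infinite prelude that eventually stays in $M^*$ has probability one under a
suitable strategy of $\A'$, so it satisfies $\F\le Kn^k$. Averaging over the
preludes gives $\prob[\F>Kn^k\mid\mecs=\beta]\le\varepsilon/\omega$.

\paragraph{Lower estimate.}
Choose $\beta'$ that attains $k$, and a strategy of $\A'$ that gives it some
probability $\omega'>0$ from a lifted initial state. By
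Theorem~\ref{thm-main}(b), there is a strategy $\sigma'$ of $\A'$ with
\[
\prob[\F\ge G_k(n/K)\mid\mecs=\beta']\ \ge\ 1-\varepsilon/\omega'\ >\ 0 .
\]
Suppose that $\beta'$ ends in the second part. Then the same bound holds after
further conditioning on some finite prelude $\pi$. Given $\pi$, the types
$\beta'$ in $\A'$ and $\beta$ in $\A$ describe the same event, up to a null
set. In $\A$, we try to follow $\pi$ and then continue as $\sigma'$. A
deviation from $\pi$ happens at a probabilistic state of $U$, and so it leads
to a state of $U$. From there, we avoid $\beta$ almost surely. Now $\beta$ has
positive probability, and conditioning on it forces $\pi$. Hence
$\F\ge G_k(n/K)$ has conditional probability at least $1-\varepsilon/\omega'$.

If $\beta'$ ends in the first part, then some finite path inside $U$ ends in
$M^*$ and already guarantees $\F\ge G_k(n/K)$. We force this path in the same
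way and then stay in $M^*$.

Since $\omega$ and $\omega'$ do not depend on $\varepsilon$ or $n$, letting
$\varepsilon$ tend to zero proves the theorem. \qed

\end{document}
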